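\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Deterministic near-linear time transshipment\\ from a single ranking of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fox's theorem that transshipment in an undirected graph with arbitrary positive real edge costs can be $(1+\eps)$-approximated deterministically in $O(\eps^{-2}m\log^{O(1)}n)$ time.
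Our algorithm takes $O((\eps^{-2}+\log n)(m+n\log n)\log^3 n)$ time, whatever the costs and demands, and uses only comparisons and the four arithmetic operations.

A greedy rule, which repeatedly deletes the site with the lightest Voronoi cell, ranks the vertices so that every least-element list has length $O(\log n)$.
These lists yield an $O(\log n)$-approximate linear cost approximator that is evaluated by one prefix sum and treats all distance scales at once.
The proof needs no distance oracle, no graph minors, and no black-box boosting theorem.
Its only subroutines are sorting, Dijkstra's algorithm, and a minimum spanning tree computation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a connected undirected graph $G=(V,E)$ with $n\ge 2$ vertices, $m$ edges, and edge \EMPH{costs} $c\in\R_{>0}^E$.
We may discard loops and all but the cheapest of any parallel edges, so we take $G$ to be simple.
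Write $\delta(u,v)$ for the shortest path distance under $c$, write $\one_v\in\R^V$ for the indicator vector of $v$, and set $\chi_{(u,v)}:=\one_u-\one_v$.
A vector of \EMPH{demands} $b\in\R^V$ is \EMPH{proper} when its entries sum to zero.

Give each edge an arbitrary direction.
A \EMPH{flow} is a vector $f\in\R^E$.
It \EMPH{routes} the demands $I_Gf:=\sum_e f(e)\chi_e$ at cost $c(f):=\sum_e c(e)|f(e)|$.
The \EMPH{transshipment} problem asks for a cheapest flow routing given proper demands $b$, and $\opt(b)$ denotes the cost of that flow.
Since flows can be added and scaled, $\opt$ is a norm on the space of proper demands, and $\opt(\chi_{(u,v)})\le\delta(u,v)$.

Running times count comparisons and arithmetic operations on reals at unit cost.
As usual, the accuracy $\eps$ lies in $(0,1]$; a request for larger $\eps$ is met by taking $\eps=1$.

\subsection{Recent results}

Orlin's strongly polynomial algorithm~\cite{Orl93} solves transshipment exactly in $O(n\log n\,(m+n\log n))$ time, and $m^{1+o(1)}$ time suffices when the data are polynomially bounded integers~\cite{CKL22,BCP23}.
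Sherman~\cite{She17} obtained an almost-linear time approximation scheme by preconditioning a first-order method.
Li~\cite{Li20} and Andoni, Stein, and Zhong~\cite{ASZ20} reached near-linear time with randomized algorithms, and Zuzic~\cite{Zuz23} described the boosting step that these works share.

Rozho\v{n}, Grunau, Haeupler, Zuzic, and Li~\cite{RGH22} gave a deterministic near-linear time scheme for polynomially bounded costs.
In the same setting, Grunau, Kyng, and Zuzic~\cite{GKZ25} lowered the dependence on $\eps$ to $\eps^{-1}$, and Kyng, Probst Gutenberg, and Rieder~\cite{KPR25} gave a randomized near-linear time construction of an $O(\log n)$-competitive oblivious routing.

The closest work to ours is that of Fox~\cite{Fox24}.
Her scheme is deterministic and runs in $O(\eps^{-2}m\log^{O(1)}n)$ time for \emph{arbitrary} positive costs.
We know of no other proof of that result.

\subsection{Our results}

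We reprove Fox's theorem from first principles, with the explicit running time $O((\eps^{-2}+\log n)(m+n\log n)\log^3 n)$; see Theorem~\ref{thm:main}.
The citations below give credit for ideas.
Apart from textbook algorithms, our proofs rely on none of them.

\subsubsection*{Linear cost approximators}

\paragraph{Prior work.}
A matrix $P$ is an \EMPH{$\alpha$-approximate linear cost approximator} if $\opt(b)\le\norm{Pb}\le\alpha\opt(b)$ for all proper $b$.
The expected cost of routing $b$ in a random tree embedding can be written in this form~\cite{Cha02}, but with far too many rows.
Fox imitates that expectation for the embedding of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}, which uses the partitions of~\cite{CKR05} and draws both a random ranking of the vertices and a random radius.
She builds a sequence of minors of $G$ to cope with the range of distance scales, and a deterministic Thorup--Zwick oracle~\cite{TZ05,RTZ05} in each minor.
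She then spreads the demand of each vertex fractionally over nearby centers and couples the distributions at consecutive scales.

\paragraph{One ranking for all scales.}
We keep her plan of averaging over a tree embedding, and we keep the idea from~\cite{RGH22,Fox24} of charging for pairs of centers at consecutive scales.
However, we fix one ranking and average over the radius alone.
The analysis turns out to need only one property of the ranking: its \emph{least-element lists} must be short.
These lists are due to Cohen~\cite{Coh97} and are a standard tool for sampling tree embeddings~\cite{KKM08,BGS17}.

With the ranking fixed, a vertex has exactly one center at each radius, so there are no distributions to compare.
That center changes only $O(\log n)$ times as the radius runs from $0$ to $\infty$, so the average is the integral of a step function with $O(n\log n)$ steps, whatever the costs are.
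This is why we need no minors.
The approximation ratio is $O(\log n)$ and a multiplication by $P$ takes $O(n\log n)$ time, compared with $O(\log^3 n)$ and $O(m\log^5 n)$ in~\cite{Fox24}.

\subsubsection*{Finding the ranking}

A random ranking has lists of length $O(\log n)$ with high probability~\cite{Coh97}, and polylogarithmic length can be extracted deterministically from the hitting sets of~\cite{RTZ05}.
We obtain length $O(\log n)$ directly by a greedy deletion rule.
Its analysis is the weight-doubling argument that Welzl~\cite{Wel88} used for spanning trees of low crossing number.
We are not aware of an earlier use of this rule for least-element lists.

\subsubsection*{Boosting}

The framework of~\cite{Zuz23} is stated for polynomially bounded data, evaluates exponentials, and searches for the optimal value.
We include a short argument that avoids all three.
It minimizes Sherman's penalized objective and, like his algorithm, finishes by rerouting residual demands and using a minimum spanning tree~\cite{She17}.
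The minimization uses the unnormalized multiplicative update and relative entropy potential of Kivinen and Warmuth~\cite{KW97}, in the linearized form familiar from~\cite{CMS07}.

\subsection{Organization}

Section~\ref{sec:lists} computes the ranking.
Section~\ref{sec:approximator} builds $P$ from it, and Section~\ref{sec:analysis} bounds the approximation ratio of $P$.
Section~\ref{sec:scheme} turns $P$ into a nearly optimal flow and proves the main theorem.

\section{Least-element lists}
\label{sec:lists}

A \EMPH{ranking} is a total order on $V$.
Given a ranking and a radius $r\ge0$, the \EMPH{center} $z_r(v)$ is the highest-ranked vertex within distance at most $r$ of $v$.
As $r$ grows, $z_r(v)$ runs through vertices $v=w_1,w_2,\dots,w_k$ of increasing rank, ending with the top-ranked vertex of $G$.
Vertex $w_j$ is the center exactly for $r\in[\delta(v,w_j),\delta(v,w_{j+1}))$, where the last interval is unbounded.
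This sequence, stored with its distances from $v$, is the \EMPH{least-element list} $L(v)$.
Set $\ell:=2\lceil\lg(n+1)\rceil$.

\begin{lemma}
\label{lem:ranking}
A ranking with $|L(v)|\le\ell$ for every $v\in V$, together with all of its lists, can be computed deterministically in $O(m\log^2 n)$ time.
\end{lemma}

\begin{proof}
We maintain a set $S$ of \EMPH{sites} and an assignment of every vertex to a nearest site.
The vertices assigned to a site form its \EMPH{cell}.
Each vertex also carries a \EMPH{load}.
Initially $S=V$ and all loads are $1$.
While $|S|>1$, we perform the following round.
\begin{quote}
Choose a site whose cell $U$ has the least total load, and delete that site from $S$.
Reassign each vertex of $U$ to a nearest remaining site and double its load.
\end{quote}
Vertices deleted later are ranked higher, and the surviving site is ranked highest.

The cells partition $V$, so a round that starts with $i$ sites multiplies the total load by at most $1+1/i$.
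The final total load is therefore at most
\[
n\prod_{i=2}^n\frac{i+1}{i}=\frac{n(n+1)}2 .
\]
A vertex that is assigned to $k$ sites during the process ends with load $2^{k-1}$.
Hence $2^k\le n(n+1)$ and $k\le\ell$.

Let $w=z_r(v)$.
Just before $w$ is deleted, or at the end if $w$ survives, it is the only site within distance $r$ of $v$, so $v$ is assigned to it.
Thus every member of $L(v)$ is among the at most $\ell$ sites assigned to $v$.
These sites come in order of increasing rank and nondecreasing distance, so we obtain $L(v)$ by keeping the last site of each distance.

To implement the rounds, store each cell as a list, the total loads of the cells in a binary heap, and the distance $\delta(v,S)$ from each vertex to its site.
A deletion does not affect the vertices outside $U$, and these include all remaining sites, since each site is assigned to itself.
A shortest path from the remaining sites to a vertex of $U$ has a last vertex outside $U$.
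So it suffices to run Dijkstra's algorithm on the edges incident to $U$, with each endpoint $x\notin U$ as a source of initial distance $\delta(x,S)$.
Each vertex of $U$ inherits the site of the source that reaches it.
The round, including its heap updates, takes $O(\sum_{v\in U}\deg(v)\log n)$ time.
Each vertex belongs to $U$ in fewer than $\ell$ rounds, so the total time is $O(m\ell\log n)$.
\end{proof}

We use this ranking from now on.
Because its lists are short, nearby vertices have the same center at most radii.

\begin{lemma}
\label{lem:separation}
For all $u,v\in V$, the set $\{r\ge0: z_r(u)\ne z_r(v)\}$ has measure at most $2\ell\,\delta(u,v)$.
\end{lemma}

\begin{proof}
Suppose the centers differ at radius $r$, and let $w$ be the higher-ranked one, say $w=z_r(u)$.
Then $w$ is not within distance $r$ of $v$, so $\delta(u,w)\le r<\delta(v,w)$.
Thus every radius in the set lies between $\delta(u,w)$ and $\delta(v,w)$ for some $w\in L(u)\cup L(v)$.
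There are at most $2\ell$ such intervals, and each has length at most $\delta(u,v)$ by the triangle inequality.
\end{proof}

\section{A linear cost approximator}
\label{sec:approximator}

Imagine that each vertex keeps its demand at its center while the radius repeatedly doubles.
Call $\mu_r(v):=(z_r(v),z_{2r}(v))$ the \EMPH{move} of $v$ at radius $r$.
For $b\in\R^V$ and an ordered pair $p$ of \emph{distinct} vertices, define
\[
b_p(r):=\sum_{v\,:\,\mu_r(v)=p}b(v)
\qquad\text{and}\qquad
h_b(r):=\sum_p|b_p(r)|.
\]
So $b_p(r)$ is the net demand making move $p$, and $h_b(r)$ is the total amount that moves after these cancellations.
Our approximator integrates this amount over all radii.

\begin{lemma}
\label{lem:matrix}
There is a matrix $P$ with $O(n\log n)$ rows such that, for every $b\in\R^V$,
\begin{equation}
\label{eq:integral}
\norm{Pb}=6\int_0^\infty h_b(r)\,dr .
\end{equation}
Given the lists, after $O(n\log^2n)$ preprocessing time we can multiply any vector by $P$ or by $P^T$ in $O(n\log n)$ time.
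\end{lemma}

\begin{proof}
Fix $v$ and a pair $p=(w,w')$ with $w\ne w'$.
The conditions $z_r(v)=w$ and $z_{2r}(v)=w'$ each confine $r$ to a half-open interval, possibly empty, and at most one of the two intervals is unbounded.
So the radii with $\mu_r(v)=p$, if there are any, form a bounded interval $[s,t)$.
The move of $v$ changes only at the distances in $L(v)$ and at their halves.
Hence $v$ has at most $2\ell$ such intervals, and merging those two sequences finds them all.

For each interval, create two \EMPH{events} $(p,s,v,+1)$ and $(p,t,v,-1)$.
Sort all $K\le4n\ell$ events by pair and then by radius, and let $(p_k,r_k,v_k,\sigma_k)$ be the $k$th event.
Put $\Delta_k:=r_{k+1}-r_k$ if $k<K$ and $p_{k+1}=p_k$, and $\Delta_k:=0$ otherwise.
Define $P$ by
\[
(Pb)(k):=6\Delta_k\sum_{j\le k}\sigma_j\,b(v_j).
\]
The events of pairs preceding $p_k$ cancel in this sum.
What remains equals $b_{p_k}(r)$ for every $r\in[r_k,r_k+\Delta_k)$.
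For each pair $p$, the intervals $[r_k,r_k+\Delta_k)$ with $p_k=p$ are disjoint and cover the support of $b_p$.
This proves~\eqref{eq:integral}.

One pass of prefix sums computes $Pb$.
One pass of suffix sums computes $P^Tq$, because $(P^Tq)(v)=\sum_{j\,:\,v_j=v}\sigma_j\sum_{k\ge j}6\Delta_kq(k)$.
\end{proof}

\section{Cost approximation analysis}
\label{sec:analysis}

We now show that $P$ is an $\alpha$-approximate linear cost approximator for $\alpha:=36\ell=O(\log n)$.

\subsection{A flow based on $P$}

\begin{lemma}
\label{lem:lower}
Every proper $b$ satisfies $\opt(b)\le\norm{Pb}$.
\end{lemma}

\begin{proof}
Let $b^{(r)}:=\sum_v b(v)\one_{z_r(v)}$ be the demands moved to their centers at radius $r$.
Grouping the vertices by their moves gives $b^{(r)}-b^{(2r)}=\sum_p b_p(r)\chi_p$.
If $(w,w')$ is the move of some vertex $v$, then $\delta(w,w')\le\delta(w,v)+\delta(v,w')\le3r$.
Therefore
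\[
\opt\bigl(b^{(r)}-b^{(2r)}\bigr)\le3r\,h_b(r).
\]
We have $b^{(r)}=b$ when $r$ is below the least edge cost.
We have $b^{(r)}=0$ when $r$ is at least the diameter of $G$, since then all centers coincide and $b$ is proper.
So for every $\beta\in[1,2)$, telescoping along the radii $\beta2^i$ gives
\[
\opt(b)\le\sum_{i\in\Z}3\beta2^i\,h_b(\beta2^i)\le6\sum_{i\in\Z}2^i\,h_b(\beta2^i).
\]
Integrate over $\beta\in[1,2)$.
The $i$th term of the last sum becomes $\int_{2^i}^{2^{i+1}}h_b(r)\,dr$, so the right side becomes $\norm{Pb}$ by~\eqref{eq:integral}.
\end{proof}

\subsection{Approximation ratio}

\begin{lemma}
\label{lem:upper}
Every proper $b$ satisfies $\norm{Pb}\le\alpha\opt(b)$.
\end{lemma}

\begin{proof}
First let $b=\chi_e$ for an edge $e=(u,v)$.
Then $h_b(r)\le2$ for all $r$, and $h_b(r)=0$ unless $u$ and $v$ have different centers at radius $r$ or at radius $2r$.
By Lemma~\ref{lem:separation}, these values of $r$ have measure at most $2\ell\,c(e)+\ell\,c(e)$.
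Hence $\norm{P\chi_e}\le6\cdot2\cdot3\ell\,c(e)=\alpha\,c(e)$.

For general $b$, an optimal flow $f^*$ gives $\norm{Pb}\le\sum_e|f^*(e)|\,\norm{P\chi_e}\le\alpha\,c(f^*)$.
\end{proof}

\section{Approximation scheme}
\label{sec:scheme}

We first use $P$ to find a cheap flow that routes most of the demands.

\begin{lemma}
\label{lem:boost}
Given $P$, proper demands $b$, and $\gamma\in(0,1]$, we can compute in $O(\gamma^{-2}(m+n\log n)\log^3n)$ time a flow $f$ with
\[
c(f)\le(1+\gamma)\opt(b)
\qquad\text{and}\qquad
\opt(b-I_Gf)\le\gamma\opt(b).
\]
\end{lemma}

\begin{proof}
Assume $b\ne0$, since otherwise $f=0$ works, and write $\opt$ for $\opt(b)$.
Replace each edge by two opposite \EMPH{darts} of the same cost.
For a nonnegative vector $x$ on the $2m$ darts, let
\[
d_x:=b-\sum_a x(a)\chi_a
\qquad\text{and}\qquad
F(x):=\sum_a c(a)x(a)+2\norm{Pd_x}.
\]
It suffices to find $x$ with $F(x)\le(1+\gamma)\opt$.
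Indeed, cancelling opposite darts then gives a flow $f$ with $b-I_Gf=d_x$, and Lemma~\ref{lem:lower} gives $c(f)+2\opt(d_x)\le(1+\gamma)\opt$.
This contains the first claim.
Subtracting the triangle inequality $c(f)+\opt(d_x)\ge\opt$ gives the second.

Set $\rho:=2\alpha+1$, $\eta:=\gamma/(2\rho^2)$, and $T:=\lceil4\rho^2/\gamma^2\rceil\cdot\lceil\lg(2m\alpha)\rceil$.
Start from $x(a):=\norm{Pb}/(2m\alpha\,c(a))$, and perform $T$ iterations of
\[
\phi:=2P^T\sign(Pd_x),\qquad
g(a):=\frac{\langle\phi,\chi_a\rangle}{c(a)}-1,\qquad
x(a)\leftarrow x(a)\bigl(1+\eta g(a)\bigr),
\]
where the sign is taken entrywise and all darts $a$ are updated together.
Return the iterate with the least value of $F$.
Each iteration takes $O(m+n\log n)$ time, and $T=O(\gamma^{-2}\log^3n)$.
By Lemma~\ref{lem:upper}, $|\langle\phi,\chi_a\rangle|\le2\norm{P\chi_a}\le2\alpha\,c(a)$.
So $|g(a)|\le\rho$ and $|\eta g(a)|\le1/2$, and $x$ stays positive.

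Let $x^*\ge0$ be an optimal flow written on the darts, so that $\sum_ax^*(a)\chi_a=b$ and $\sum_ac(a)x^*(a)=\opt$.
Then
\[
2\norm{Pd_x}=\langle\phi,d_x\rangle=\sum_a c(a)\bigl(x^*(a)-x(a)\bigr)\bigl(g(a)+1\bigr),
\]
which rearranges to
\begin{equation}
\label{eq:gap}
F(x)-\opt=\sum_a c(a)\bigl(x^*(a)-x(a)\bigr)g(a).
\end{equation}
With the convention $0\ln0=0$, consider the potential
\[
\Psi(x):=\sum_a c(a)\Bigl(x(a)-x^*(a)+x^*(a)\ln\frac{x^*(a)}{x(a)}\Bigr).
\]
Every term is nonnegative because $\ln y\le y-1$.
At the start, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\opt/(2m\alpha)\le c(a)x(a)\le\opt/(2m)$.
So $\sum_ac(a)x(a)\le\opt$ and $x^*(a)/x(a)\le2m\alpha$, and initially $\Psi\le\opt\cdot\ln(2m\alpha)$.

Since $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, equation~\eqref{eq:gap} shows that one iteration changes $\Psi$ by
\[
\sum_a c(a)\Bigl(\eta\,x(a)g(a)-x^*(a)\ln\bigl(1+\eta g(a)\bigr)\Bigr)
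\le-\eta\bigl(F(x)-\opt\bigr)+\eta^2\rho^2\opt .
\]
If $F(x)>(1+\gamma)\opt$, the right side is less than $(-\eta\gamma+\eta^2\rho^2)\opt=-\gamma^2\opt/(4\rho^2)$.
If this happened in all $T$ iterations, $\Psi$ would become negative.
So some iterate has $F(x)\le(1+\gamma)\opt$.
\end{proof}

It remains to route the leftover demands.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges, and costs $c\in\R_{>0}^E$.
Given proper demands $b\in\R^V$ and $\eps\in(0,1]$, a deterministic algorithm finds a flow that routes $b$ exactly and costs at most $(1+\eps)\opt(b)$.
It uses only comparisons and arithmetic operations, and its running time is
\[
O\bigl((\eps^{-2}+\log n)(m+n\log n)\log^3n\bigr)\subseteq O(\eps^{-2}m\log^5n).
\]
\end{theorem}

\begin{proof}
Build $P$ in $O(m\log^2n)$ time by Lemmas~\ref{lem:ranking} and~\ref{lem:matrix}.
Let $\gamma:=\eps/5$, $k:=\lceil\lg n\rceil$, and $b_0:=b$.
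For $j=0,1,\dots,k$, apply Lemma~\ref{lem:boost} to $b_j$ to obtain a flow $f_j$, and set $b_{j+1}:=b_j-I_Gf_j$.
Use accuracy $\gamma$ for $j=0$ and accuracy $1/2$ afterwards.
Then $\opt(b_j)\le2^{1-j}\gamma\opt(b)$ for $j\ge1$, so
\[
c(f_0)\le(1+\gamma)\opt(b),\qquad
\sum_{j=1}^kc(f_j)\le3\gamma\opt(b),\qquad
\opt(b_{k+1})\le\frac{\gamma}{n}\opt(b).
\]

Compute a minimum spanning tree, and find the unique flow $f_{k+1}$ on it that routes $b_{k+1}$ by summing demands over subtrees.
This takes $O(m\log n)$ time.
The tree path between the ends of any edge $e$ has fewer than $n$ edges, each of cost at most $c(e)$.
Rerouting an optimal flow for $b_{k+1}$ along these paths produces $f_{k+1}$, so $c(f_{k+1})\le n\opt(b_{k+1})\le\gamma\opt(b)$.

The flow $f_0+\dots+f_{k+1}$ routes $b$ and costs at most $(1+5\gamma)\opt(b)=(1+\eps)\opt(b)$.
The $k+1$ applications of Lemma~\ref{lem:boost} dominate the running time and give the stated bound.
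\end{proof}

\begin{thebibliography}{KKM$^+$08}

\bibitem[ASZ20]{ASZ20}
A.~Andoni, C.~Stein, and P.~Zhong.
Parallel approximate undirected shortest paths via low hop emulators.
In \emph{Proc. STOC}, 2020.

\bibitem[BCP$^+$23]{BCP23}
J.~van den Brand, L.~Chen, R.~Peng, R.~Kyng, Y.~P. Liu, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{Proc. FOCS}, 2023.

\bibitem[BGS17]{BGS17}
G.~E. Blelloch, Y.~Gu, and Y.~Sun.
Efficient construction of probabilistic tree embeddings.
In \emph{Proc. ICALP}, 2017. arXiv:1605.04651.

\bibitem[Cha02]{Cha02}
M.~Charikar.
Similarity estimation techniques from rounding algorithms.
In \emph{Proc. STOC}, 2002.

\bibitem[CKL$^+$22]{CKL22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In \emph{Proc. FOCS}, 2022.

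\bibitem[CKR05]{CKR05}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
\emph{SIAM J. Comput.}, 34(2), 2005.

\bibitem[CMS07]{CMS07}
N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz.
Improved second-order bounds for prediction with expert advice.
\emph{Machine Learning}, 66, 2007.

\bibitem[Coh97]{Coh97}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
\emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem[Fox24]{Fox24}
E.~Fox.
A simple deterministic near-linear time approximation scheme for transshipment with arbitrary positive edge costs.
In \emph{Proc. ESA}, pages 56:1--56:14, 2024. arXiv:2307.07440.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem[GKZ25]{GKZ25}
C.~Grunau, R.~Kyng, and G.~Zuzic.
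Acceleration for distributed transshipment and parallel maximum flow.
arXiv:2511.06581, 2025.

\bibitem[KKM$^+$08]{KKM08}
M.~Khan, F.~Kuhn, D.~Malkhi, G.~Pandurangan, and K.~Talwar.
Efficient distributed approximation algorithms via probabilistic tree embeddings.
In \emph{Proc. PODC}, 2008.

\bibitem[KPR25]{KPR25}
R.~Kyng, M.~Probst Gutenberg, and T.~Rieder.
Random-shift revisited: Tight approximations for tree embeddings and $\ell_1$-oblivious routings.
In \emph{Proc. FOCS}, 2025. arXiv:2510.09124.

\bibitem[KW97]{KW97}
J.~Kivinen and M.~K. Warmuth.
Exponentiated gradient versus gradient descent for linear predictors.
\emph{Inform. and Comput.}, 132(1), 1997.

\bibitem[Li20]{Li20}
J.~Li.
Faster parallel algorithm for approximate shortest path.
In \emph{Proc. STOC}, 2020.

\bibitem[Orl93]{Orl93}
J.~B. Orlin.
A faster strongly polynomial minimum cost flow algorithm.
\emph{Oper. Res.}, 41(2), 1993.

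\bibitem[RGH$^+$22]{RGH22}
V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic, and J.~Li.
Undirected $(1+\eps)$-shortest paths via minor-aggregates: Near-optimal deterministic parallel and distributed algorithms.
In \emph{Proc. STOC}, 2022. arXiv:2204.05874.

\bibitem[RTZ05]{RTZ05}
L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{Proc. ICALP}, 2005.

\bibitem[She17]{She17}
J.~Sherman.
Generalized preconditioning and undirected minimum-cost flow.
In \emph{Proc. SODA}, 2017.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\bibitem[Wel88]{Wel88}
E.~Welzl.
Partition trees for triangle counting and other range searching problems.
In \emph{Proc. SoCG}, 1988.

\bibitem[Zuz23]{Zuz23}
G.~Zuzic.
A simple boosting framework for transshipment.
In \emph{Proc. ESA}, 2023. arXiv:2110.11723.

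\end{thebibliography}

\end{document}
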